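\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Extensions of Euclidean Ramsey sets\\ for a fixed number of colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be any finite Euclidean set, and fix a number $k$ of colours. We prove that adjoining a point outside the affine hull of $X$, or a whole Ramsey set in a skew affine subspace, gives a $k$-Ramsey set if and only if $X$ is $k$-Ramsey. This strengthens the one-point extension theorem of Mirabi and Moore. We first treat a single point by a short simplex argument. We then determine when a union of arbitrary sets in independent position is $k$-Ramsey, by showing that the property survives folding. It is not enough that each piece be $k$-Ramsey: for every $k$ there are two $k$-Ramsey sets with no $2$-Ramsey union. Finally, any three points outside the affine hull of a Ramsey set may be adjoined to it as long as the result is spherical, and this fails for four.
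\end{abstract}

\section{Introduction}
Write $\R^N\to(X_1,\ldots,X_k)$ if, whenever $\R^N$ is coloured with $1,\ldots,k$, some colour $i$ contains an isometric copy of $X_i$. A finite set $X$ is $k$-Ramsey if $\R^N\to(X,\ldots,X)$, with $k$ colours, for some $N$. It is Ramsey if it is $k$-Ramsey for all $k$. The subject begins with Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus \cite{EGMRSS}, who showed that Ramsey sets are spherical, that is, lie on spheres. They also showed that $\{0,1,2\}$, which is not spherical, is still $2$-Ramsey.

Mirabi \cite{Mirabi} and Moore \cite{Moore} independently proved a conjecture of Ivan, Leader and Walters \cite{ILW}: if $X$ is Ramsey and $z\notin\aff(X)$, then $X\cup\{z\}$ is Ramsey. Since then P\'alv\"olgyi \cite{Palvolgyi} has given a spherical set that is not Ramsey, and OpenAI \cite{OpenAI} has characterized the Ramsey sets by a tensor condition. The two proofs of the conjecture use the product theorem, and so need $X$ to be Ramsey for many more colours than appear in the conclusion. The tensor condition also concerns all numbers of colours at once.

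We prove an extension theorem for each $k$ separately, with no assumption on the sets. Call nonempty sets $X_1,\ldots,X_m$ \emph{independent} if
$$
\dim\aff(X_1\cup\cdots\cup X_m)+1=\sum_{i=1}^m\bigl(\dim\aff(X_i)+1\bigr).
$$
Thus $X$ and $\{z\}$ are independent exactly when $z\notin\aff(X)$.

\begin{theorem}\label{thm:main}
Let $X_1,\ldots,X_m$ be independent finite sets, and let $k\geq1$. Then $X_1\cup\cdots\cup X_m$ is $k$-Ramsey if and only if, for every choice of $i_1,\ldots,i_k\in\{1,\ldots,m\}$, there is an $N$ with
$$
\R^N\to(X_{i_1},\ldots,X_{i_k}).
$$
In particular, if each $X_i$ is either Ramsey or isometric to $X_1$, then the union is $k$-Ramsey if and only if $X_1$ is.
\end{theorem}

The theorem of Mirabi and Moore follows by taking $X_2$ to be a point and letting $k$ vary. Theorem~\ref{thm:main} rests on an invariance principle in which the pieces need not be independent. A \emph{folding} of $X\cup Y$ is an injective affine map $\psi$ on $\aff(X\cup Y)$ such that $\norm{\psi(x)}^2-\norm{x}^2$ agrees with an affine function on $\aff(X)\cup\aff(Y)$. A folding is isometric on $X$ and on $Y$. Conversely, an injective affine map that is isometric on both is a folding if the two hulls meet or are independent, since the affine functions on the two hulls then have a common extension. Opening a hinge is a folding, and so is changing the height of a prism.

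\begin{theorem}\label{thm:fold}
Let $X$ and $Y$ be finite sets, and let $\psi$ be a folding of $X\cup Y$. For every $k$, the set $X\cup Y$ is $k$-Ramsey if and only if $\psi(X\cup Y)$ is.
\end{theorem}

One might hope to require in Theorem~\ref{thm:main} only that every piece be $k$-Ramsey. This is false in a strong sense, and so is the product theorem for a fixed number of colours.

\begin{theorem}\label{thm:counter}
For every $k$ there are $k$-Ramsey sets $X_0$ and $X_1$ such that no finite set containing copies of both is $2$-Ramsey.
\end{theorem}

For Ramsey sets we can also go inside the affine hull.

\begin{theorem}\label{thm:inside}
Let $X$ be a Ramsey set.
\begin{itemize}
\item[(a)] If $X$ is covered by two affine subspaces that both miss $z$, then $X\cup\{z\}$ is Ramsey if and only if it is spherical. This fails for three subspaces.
\item[(b)] If $Y$ is disjoint from $\aff(X)$ and is affinely independent or has at most three points, then $X\cup Y$ is Ramsey if and only if it is spherical. This fails for four points.
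\end{itemize}
\end{theorem}

The proof of Theorem~\ref{thm:main} has two stages. In the first we pass to a minimal colouring, in which anything that occurs once occurs everywhere. For one new point this is already enough; see Proposition~\ref{prop:point}. In the second we arrange that the colour of $x$ depends only on the tensor $\sum_i x_i\otimes x_i$. A folding can be carried out without changing these tensors, and therefore without changing any colours. The last two sections contain the proofs of Theorems~\ref{thm:counter} and~\ref{thm:inside}. We use compactness throughout and obtain no bounds on the dimension.

\textbf{Note.} The simplex of apexes in Section~\ref{sec:first} is adapted from \cite{Moore}. Section~\ref{sec:quadratic} is a tool, and adapts the method of \cite{OpenAI} so that several colour classes are controlled together. From that paper we take the tensors, the use of groups and ultrafilters, smoothing, the idea of preparing for every size of a Hales--Jewett line, and the positivity trick in Theorem~\ref{thm:coordinate}. We also use the subdivided segment of \cite{Mirabi}, Mal'cev's words for nilpotent semigroups \cite{Malcev}, and symmetrization in the spirit of K\v{r}\'{\i}\v{z} \cite{Kriz}. The classification in \cite{OpenAI} is used only for Theorem~\ref{thm:inside}.

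\section{A first simplex argument}\label{sec:first}
Let $\E=\bigcup_N\R^N$ be the space of finitely supported real sequences. A colouring is a map from $\E$ to a finite set. By compactness, $\R^N\to(X_1,\ldots,X_k)$ holds for some $N$ if and only if it holds with $\E$ in place of $\R^N$.

A \emph{pattern} is a coloured finite set. It \emph{appears} in a colouring if it has an isometric copy with the same colours. We call $c'$ a \emph{limit} of $c$ if every pattern appearing in $c'$ appears in $c$. The limits of $c$ form a compact set in the product topology, and a limit of a limit is a limit. Call $c$ \emph{minimal} if all its limits have the same patterns as $c$. By Zorn's lemma every colouring has a minimal limit, and limits of minimal colourings are minimal. To prove that a set is $k$-Ramsey, it is therefore enough to consider minimal colourings.

\begin{lemma}\label{lem:minimal}
Let $c$ be a minimal colouring.
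\begin{itemize}
\item[(a)] If a pattern appears in $c$, then there is a finite set $K$ such that the pattern appears inside every copy of $K$.
\item[(b)] If a colour contains a copy of $X$, and $Y$ is Ramsey, then that colour contains a copy of $X\times Y$.
\end{itemize}
\end{lemma}

\begin{proof}
If (a) fails, every finite $K\subseteq\E$ has a copy avoiding the pattern. Pulling $c$ back to these sets and taking a cluster point gives a limit of $c$ in which the pattern does not appear. This contradicts minimality.

For (b), call the colour red, take $K\subseteq\R^d$ from (a), and identify $\E$ with $\R^d\times\E$. For each $w\in\E$ choose a copy $X_w\subseteq K$ of $X$ with $X_w\times\{w\}$ red. The map $w\mapsto X_w$ takes finitely many values, so it is constant on a copy of $Y$.
\end{proof}

\begin{proposition}\label{prop:point}
If $X$ is $k$-Ramsey and $z\notin\aff(X)$, then $X\cup\{z\}$ is $k$-Ramsey.
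\end{proposition}

\begin{proof}
Write $\aff(X)=\R^n$ and $z=(y,\lambda)\in\R^{n+1}$, where $\lambda\neq0$. A minimal $k$-colouring contains a copy of $X$ in one colour, say red. Take $K\subseteq\R^d$ from Lemma~\ref{lem:minimal}(a), and let $f_1,\ldots,f_m$ be the isometric embeddings $\R^n\to\R^d$ that send $X$ into $K$. The points
$$
z_i=(f_i(y),\lambda e_i)\in\R^{d+m}
$$
are affinely independent, so they form a Ramsey set by the theorem of Frankl and R\"odl \cite{FR}. By Lemma~\ref{lem:minimal}(b) this set has a red copy, and after an isometry of $\E$ we may assume that all the $z_i$ are red. Some $f_i(X)\times\{0\}$ is red, and together with $z_i$ it is a copy of $X\cup\{z\}$.
\end{proof}

\begin{remark}
This proof needs the union of all the attached pieces to be Ramsey. It cannot deal with two pieces of which neither is Ramsey. For that we need more information about minimal colourings.
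\end{remark}

\section{Quadratic colourings}\label{sec:quadratic}
For $x\in\E$ put
$$
q(x)=\sum_i x_i\otimes x_i\in\R\otimes_\Q\R.
$$
We show that every colouring has a limit depending only on $q$. We begin with a weaker symmetry.

\begin{proposition}\label{prop:symmetric}
Every colouring $c$ has a limit that is invariant under permutations of the coordinates.
\end{proposition}

\begin{proof}
Let $F\subseteq\R^d$ have $s\geq2$ points and be invariant under a finite group $G$ of isometries. We find an isometric embedding $\varphi:F\to\E$ with $c\circ\varphi$ constant on each $G$-orbit. The proposition then follows by compactness, on taking $F=A^d$ for finite $A\subseteq\R$ containing $0$, with $G$ permuting the coordinates.

Let $S$ be the semigroup of nonempty words over the alphabet $\R^d$. A word of length $n$ is a point of $\R^{dn}$, so $c$ colours $S$ and extends continuously to the Stone--\v{C}ech compactification $\beta S$. We use the following facts from \cite{HS}. The space $\beta S$ is a semigroup in which right multiplication by any element, and left multiplication by any element of $S$, are continuous. It has an idempotent $e$ such that $\Gamma=e(\beta S)e$ is a group with identity $e$.

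For $t\geq0$, let $W_t$ consist of the maps $F\to(\R^d)^n$, for all $n$, that multiply every squared distance by $t$. We multiply maps pointwise and identify elements of $\beta S$ with constant maps. Squared distances add under concatenation, so $W_tW_u\subseteq W_{t+u}$. By the two continuity properties, the same holds for the closures $\overline W_t\subseteq(\beta S)^F$. Also $\beta S\subseteq\overline W_0$. Hence the nonempty sets
$$
T_t=e\overline W_te=\overline W_t\cap\Gamma^F
$$
satisfy $T_tT_u\subseteq T_{t+u}$ and $\Gamma\subseteq T_0$. They are invariant under $p\mapsto p\circ\sigma$ for $\sigma\in G$. It is enough to find a $G$-invariant element of $T_1$, since some element of $W_1$ has the same colours.

Let $N$ be the subgroup of $\Gamma$ generated by all $p(x)p(y)^{-1}$ with $p\in\bigcup_tT_t$ and $x,y\in F$. It is normal, because each $T_t$ is closed under conjugation by constants. Put $N_1=N$ and $N_{i+1}=[N_i,N]$.

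\medskip\noindent
\emph{Step 1. If $g\in N$, $x\neq y$ and $\varepsilon>0$, then there are $t<\varepsilon$ and $r\in T_t$ with $r(x)=g$ and $r(y)=e$.}

The property is preserved by products, so we may assume that $g=p(x')p(y')^{-1}$ with $p\in T_u$. Let $p$ be the limit of a net $\varphi_\alpha\in W_u$. Divide the segment from $\varphi_\alpha(x')$ to $\varphi_\alpha(y')$ into $n$ equal parts, by points $a_0^\alpha,\ldots,a_n^\alpha$. These lie in a space of dimension at least $d$. So for each $i$ there is a map in $W_\tau$ sending $x,y$ to $a_{i-1}^\alpha,a_i^\alpha$, where
$$
\tau=\frac{u\norm{x'-y'}^2}{n^2\norm{x-y}^2}.
$$
Pass to a subnet along which these maps converge, and multiply the limits by $e$ on both sides. We obtain $r_i\in T_\tau$ with $r_i(x)=g_{i-1}$ and $r_i(y)=g_i$, where $g_0=p(x')$ and $g_n=p(y')$. Then $r=\prod_{i=1}^nr_ig_i^{-1}\in T_{n\tau}$ has the required values, and $n\tau\to0$.

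\medskip\noindent
\emph{Step 2. For $x\in F$ and $U\subseteq F\setminus\{x\}$, let $H(x,U)$ be the set of $g\in\Gamma$ such that, for every $\varepsilon>0$, there are $t<\varepsilon$ and $p,p'\in T_t$ with $p'=p$ on $U$ and $p'(x)=p(x)g$. Then $H(x,U)\supseteq N_{|U|+1}$.}

The set $H(x,U)$ is a subgroup. For inverses, exchange $p$ and $p'$. For products, multiply two such pairs, after multiplying the second on the left by a constant so that its first member takes the value $e$ at $x$. Constant maps show that $H(x,\emptyset)=\Gamma$.

Now let $y\notin U\cup\{x\}$, $g\in H(x,U)$ and $h\in N$. Take $p,p'\in T_t$ for $g$, with $t$ small. Since $hp(x)^{-1}p(y)\in N$, Step 1 and right multiplication by a constant give $r\in T_u$, with $u$ small, such that
$$
r(x)=hp(x)^{-1},\qquad r(y)=p(y)^{-1}.
$$
The elements $prp'$ and $p'rp$ of $T_{2t+u}$ agree on $U$, and both equal $p'(y)$ at $y$. At $x$ they equal $p(x)hg$ and $p(x)gh$. Thus $g^{-1}h^{-1}gh\in H(x,U\cup\{y\})$, and the claim follows by induction.

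\medskip\noindent
\emph{Step 3. For each $t>0$ there is $p\in T_t$ with $pN_s^F\subseteq T_t$.}

Let $M_x$ be the normal subgroup of $\Gamma^F$ consisting of the maps $F\to N_s$ that equal $e$ away from $x$. Say that $p\in T_u$ absorbs $\gamma$ if $p\gamma\in T_u$. By Step 2, each $\gamma\in M_x$ is absorbed for arbitrarily small $u$. If $p$ absorbs $\gamma_1,\ldots,\gamma_{j-1}\in M_x$ and $r$ absorbs $p\gamma_jp^{-1}$, then $rp$ absorbs $\gamma_1,\ldots,\gamma_j$. So any finite subset of $M_x$ is absorbed by one element of $T_u$ for some $u<t/s$. Multiplying on the left by an element of $T_{t/s-u}$, we may take $u=t/s$.

The closed sets $\{p\in\overline W_{t/s}:p\gamma\in\overline W_{t/s}\}$, for $\gamma\in M_x$, therefore have a common point $p$. Then $p_x=epe$ satisfies $p_xM_x\subseteq T_{t/s}$. By normality,
$$
\Bigl(\prod_{x\in F}p_x\Bigr)N_s^F=\prod_{x\in F}(p_xM_x)\subseteq T_t.
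$$

\medskip\noindent
\emph{Step 4. Symmetrization.}
Take $p_1$ from Step 3 with $t=|G|^{1-s}$. After left multiplication by a constant, its values lie in $N$. Order $G$ with the identity first, and put
$$
p_{i+1}=\prod_{\sigma\in G}p_i\circ\sigma.
$$
We claim that $p_i$ is $G$-invariant modulo $N_i$. This is trivial for $i=1$. If it holds for $i$, then for fixed $x$ the elements $p_i(\sigma x)$ differ by central elements of $N/N_{i+1}$, so they commute modulo $N_{i+1}$. Replacing $x$ by another point of its orbit only reorders them, which gives the claim for $i+1$.

Thus $p_s\gamma$ is $G$-invariant for some $\gamma\in N_s^F$. Finally $p_s=p_1r$ with $r\in T_{1-t}$, so $p_s\gamma=p_1(r\gamma r^{-1})r\in T_1$.
\end{proof}

\begin{proposition}\label{prop:quadratic}
Every colouring $c$ has a limit in which the colour of $x$ depends only on $q(x)$.
\end{proposition}

\begin{proof}
We may assume that $c$ has $k$ colours and is invariant under permutations of the coordinates. Let $F\subseteq\R^d$ have $s\geq2$ points. By compactness it is enough to find an isometric embedding $\varphi:F\to\E$ such that $c(\varphi(x))$ depends only on $q(x)$. By the Hales--Jewett theorem \cite{HJ}, fix $n$ such that every $k^s$-colouring of $F^n$ has a monochromatic combinatorial line.

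Let $\mathcal A$ be the additive group of affine functions on $\R^d$. We write elements of the group ring $\Z[\mathcal A]$ as $P=\sum m_f[f]$, and write $P\geq0$ if all $m_f\geq0$. Constants give a subring $\Z[\R]$. Put
$$
P(x)=\sum m_f[f(x)]\in\Z[\R],\qquad \Gr(P)=\sum m_f\,\nabla f\,(\nabla f)^{\mathsf T}.
$$
Evaluation is a ring homomorphism, and multiplication by $[t]$, for $t\in\R$, does not change $\Gr$. We shall construct $B,D\in\Z[\mathcal A]$ such that
\begin{itemize}
\item[(i)] for $x\in F$, the value $B(x)$ depends only on $q(x)$;
\item[(ii)] $\Gr(D)=0$, and $\Gr(B)=\lambda^{-2}I$ for some $\lambda>0$;
\item[(iii)] $B+\ell D\geq0$ for $\ell=1,\ldots,n$.
\end{itemize}

There is a list $a_1,\ldots,a_r\in\Z^d$ such that $\sum_i(a_i\cdot\xi)^j$ depends only on $\norm\xi$ for each $j\leq s$, and $\sum_ia_ia_i^{\mathsf T}=\kappa I$ with $\kappa>0$. Indeed, the moments of degrees $1,\ldots,s$ of the standard Gaussian form a rational vector. It lies in the convex hull of the corresponding vectors of monomials at points of $\Q^d$, since otherwise a nonconstant nonnegative polynomial would have nonpositive Gaussian mean. Take a rational convex combination and clear denominators. Let $\Phi$ be the sum of the elements $[x\mapsto a_i\cdot x]$.

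Let $\omega_1,\ldots,\omega_b$ be a basis of the additive group generated by the coordinates of the points of $F$. Put $z_j=[\omega_j]$, and let $J$ be the ideal $(z_1-1,\ldots,z_b-1)$ of $\Z[z_1^{\pm1},\ldots,z_b^{\pm1}]$. Write $x\in F$ as $A_x\omega$ with $A_x$ an integer matrix. The substitution $z_j=e^{\tau_j}$ turns $\Phi(x)$ into $\sum_i\exp(a_i\cdot A_x\tau)$. Its Taylor terms of degree at most $s$ depend only on $A_x^{\mathsf T}A_x$, which is determined by $q(x)$. Hence
$$
q(x)=q(y)\quad\Longrightarrow\quad\Phi(x)-\Phi(y)\in J^s.
$$
Given $x\in F$ and real numbers $t_y$ for $y\in F\setminus\{x\}$, choose $f_y\in\mathcal A$ with $f_y(y)=0$ and $f_y(x)=t_y$. Then $\prod_y([f_y]-1)$ vanishes on $F\setminus\{x\}$ and equals $\prod_y([t_y]-1)$ at $x$. So every map $F\to J^{s-1}$ is obtained by evaluating an element of $\Z[\mathcal A]$. Comparing each point with a representative of its $q$-class, we find $\Psi_1,\ldots,\Psi_b\in\Z[\mathcal A]$ such that
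$$
B_0=\Phi-\sum_j(z_j-1)\Psi_j
$$
satisfies (i).

Now put $\rho=\prod_j(1+z_j+\cdots+z_j^{L-1})$. Each $\rho(z_j-1)$ has $L^{b-1}$ terms with coefficient $1$, as many with coefficient $-1$, and no others. Splitting each $\Psi_j$ into its positive and negative parts gives
$$
\rho B_0=\rho\Phi-\Psi^++\Psi^-,\qquad \Psi^\pm\geq0,\qquad \Gr(\Psi^+)=\Gr(\Psi^-)=L^{b-1}Q_0,
$$
where $Q_0$ does not depend on $L$. Also $\Gr(\rho\Phi)=L^b\kappa I$. For large $L$ the matrix $L^b\kappa I-nL^{b-1}Q_0$ is positive definite, so it equals $\Gr(\Theta)$ for some $\Theta\geq0$. Set
$$
B=n\rho B_0,\qquad D=n\Psi^++\Theta-\rho\Phi.
$$
Then (i) and (ii) hold, and (iii) follows from
$$
B+\ell D=(n-\ell)\rho\Phi+n(\ell-1)\Psi^++n\Psi^-+\ell\Theta.
$$

For $\sum_i[t_i]\geq0$ in $\Z[\R]$, put $\hat c(\sum_i[t_i])=c(\lambda t_1,\lambda t_2,\ldots)$. This is well defined by symmetry. Choose $C\in\Z[\R]$ with coefficients so large that $C+\sum_jD(w_j)$ and $B(x)+C+\sum_jD(w_j)$ are nonnegative for every $x\in F$ and every word $w$ over $F$ of length at most $n$. Colour $w\in F^n$ by
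$$
\Bigl(\hat c\bigl(B(x)+C+\textstyle\sum_jD(w_j)\bigr)\Bigr)_{x\in F}.
$$
A monochromatic line gives $1\leq\ell\leq n$ and $0\leq C'\in\Z[\R]$ such that, for each $x\in F$, the colour $\hat c(B(x)+\ell D(y)+C')$ does not depend on $y\in F$. Comparing $y=x$ with a fixed $y$, we see from (i) that $\hat c((B+\ell D+C')(x))$ depends only on $q(x)$. By (iii) we can write $B+\ell D+C'=\sum_i[f_i]$. By (ii), $\varphi=(\lambda f_1,\lambda f_2,\ldots)$ is an isometric embedding, and it has the required colours.
\end{proof}

\section{Folding and the full theorem}
The next statement is the form in which we use Proposition~\ref{prop:quadratic}. By the Gram matrix of an affine map with linear part $A$ we mean $A^{\mathsf T}A$.

\begin{theorem}\label{thm:coordinate}
Let $Z$ be a finite set with $\aff(Z)=\R^n$, and let $\psi:\R^n\to\R^n$ be an affine bijection. Suppose that there are affine maps $u,v:\R^n\to\E$ such that $q(u(z))=q(v(z))$ for all $z\in Z$ and
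$$
\norm{\psi(x)}^2-\norm{x}^2-\norm{u(x)}^2+\norm{v(x)}^2
$$
is an affine function. If a pattern on $Z$ appears in a minimal colouring, then so does the corresponding pattern on $\psi(Z)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:quadratic} we may assume that the minimal colouring depends only on $q$. Take $K\subseteq\R^d$ from Lemma~\ref{lem:minimal}(a). Let $f_1,\ldots,f_m$ be the isometric embeddings $\R^n\to\R^d$ that send $Z$ into $K$, with linear parts $A_i$. Let $Q$ be the Gram matrix of $\psi$. We construct an isometric embedding $\varphi:\R^d\to\E$ and affine maps $\varphi_i:\R^n\to\E$ with Gram matrix $Q$ such that
\begin{equation}\label{eq:same}
q(\varphi_i(z))=q(\varphi(f_i(z)))\qquad(z\in Z).
\end{equation}
This suffices. The pattern appears on some $\varphi(f_i(Z))$, and then $\varphi_i(Z)$ is a copy of $\psi(Z)$ with the same colours.

Choose a finite-dimensional $\Q$-space $\mathcal L$ of affine functions on $\R^d$, containing the coordinate functions, with the following two properties for each $i$. First, $\mathcal L_i=\{g\circ f_i:g\in\mathcal L\}$ contains all coordinates of $u$ and $v$. Second, the gradients of the functions $g\in\mathcal L$ with $g\circ f_i=0$ span $\ker A_i^{\mathsf T}$ over $\R$.

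Fix bases of $\mathcal L$ and of each $\mathcal L_i$. Let $H$ and $H_i$ be the real matrices whose columns are the gradients of the basis functions. Let $R_i$ be the rational matrix of the surjection $\mathcal L\to\mathcal L_i$, so that $H_iR_i=A_i^{\mathsf T}H$. If $H_iR_iw=0$, then $Hw\in\ker A_i^{\mathsf T}$, so by the second property $Hw=Hw'$ for some real vector $w'$ with $R_iw'=0$. It follows that
$$
R_i(\ker H)=\ker H_i.
$$
Let $N_i$ be the rational symmetric matrix representing $\sum_ju_j\otimes u_j-\sum_jv_j\otimes v_j\in\mathcal L_i\otimes_\Q\mathcal L_i$. By hypothesis $H_iN_iH_i^{\mathsf T}=Q-I$.

Choose $0<\varepsilon<1$ with $Q-\varepsilon I$ positive definite, and a positive semidefinite $P_0$ with $HP_0H^{\mathsf T}=I$. Let $\Pi$ be the orthogonal projection onto $\ker H$, and for $t>0$ put
$$
P=(1-\varepsilon)P_0+t\Pi,\qquad P_i=R_iPR_i^{\mathsf T}+N_i.
$$
Then $P$ and $I-HPH^{\mathsf T}=\varepsilon I$ are positive definite. The positive semidefinite matrix $R_i\Pi R_i^{\mathsf T}$ has kernel $(\ker H_i)^\perp=\operatorname{im}H_i^{\mathsf T}$. On this kernel $P_i$ is positive definite and independent of $t$, because $H_iP_iH_i^{\mathsf T}=Q-\varepsilon I$. Hence every $P_i$ is positive definite for large $t$. After a small perturbation we may assume that $P$ is rational, with $P$, $I-HPH^{\mathsf T}$ and all the $P_i$ still positive definite.

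A rational positive definite matrix is a sum of matrices $ww^{\mathsf T}$ with $w$ rational, as one sees by diagonalizing over $\Q$. Reading these vectors as affine functions, we obtain from $P$ and $P_i$ affine maps $\varphi'$ and $\varphi_i'$ with
$$
q(\varphi_i'(x))=q(\varphi'(f_i(x)))+q(u(x))-q(v(x)).
$$
Their Gram matrices are $HPH^{\mathsf T}$ and $A_i^{\mathsf T}HPH^{\mathsf T}A_i+Q-I$. Let $\eta$ be a linear map with Gram matrix $I-HPH^{\mathsf T}$. Then $\varphi=(\varphi',\eta)$ and $\varphi_i=(\varphi_i',\eta\circ f_i)$ have Gram matrices $I$ and $Q$, and satisfy \eqref{eq:same}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fold}]
Identify $\aff(X\cup Y)$ and its image with $\R^n$. After subtracting an affine function from $\norm{\psi(x)}^2-\norm x^2$, we have a polynomial $\Delta$ of degree at most two that vanishes on both hulls. Its homogenization vanishes on the linear spans $V$ of $X\times\{1\}$ and $V'$ of $Y\times\{1\}$, and $V+V'=\R^{n+1}$. Extend a basis of $V\cap V'$ to bases of $V$ and of $V'$. In the resulting coordinates, only products of a coordinate vanishing on $V$ with one vanishing on $V'$ can occur. Thus
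$$
\Delta=4\sum_j\lambda_j\mu_j,
$$
where the affine functions $\lambda_j$ vanish on $X$ and the affine functions $\mu_j$ vanish on $Y$.

Put $u=(\lambda_j+\mu_j)_j$ and $v=(\lambda_j-\mu_j)_j$. Then $\norm u^2-\norm v^2=\Delta$. Moreover $u=-v$ on $X$ and $u=v$ on $Y$, so $q\circ u=q\circ v$ on $X\cup Y$. Theorem~\ref{thm:coordinate} now shows that, in a minimal colouring, every colour containing a copy of $X\cup Y$ contains a copy of $\psi(X\cup Y)$. The converse holds because $\psi^{-1}$ is also a folding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condition is necessary because the union contains each $X_i$.

Suppose that $X$ and $Y$ are independent and that, in a minimal colouring, one colour contains a copy of each. Lemma~\ref{lem:minimal}(a) gives a finite set for $X$ and another for $Y$. Placing these two sets in independent position, we find independent copies $X'$ and $Y'$ in that colour. By independence, the isometries $X'\to X$ and $Y'\to Y$ extend to an affine bijection of the hulls of the unions, and this is a folding. By the previous proof, the colour contains a copy of $X\cup Y$. By induction, a colour containing a copy of every $X_i$ contains a copy of their union.

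If the union is not $k$-Ramsey, some minimal $k$-colouring avoids it. Each colour $j$ must then avoid some $X_{i_j}$, and the condition fails for $i_1,\ldots,i_k$. For the last assertion, Lemma~\ref{lem:minimal}(b) shows that a colour containing a copy of $X_1$ contains a copy of every Ramsey set, and hence of every piece.
\end{proof}

\begin{remark}
Theorem~\ref{thm:fold} also applies to pieces that are not independent. For finite $X,Y\subseteq\R^d$, whether the prism $(X\times\{0\})\cup(Y\times\{\lambda\})$ is $k$-Ramsey does not depend on $\lambda\neq0$. If $\aff(X)\cap\aff(Y)$ is a single point of $X\cap Y$, then $X\cup Y$ is a folding of a subset of $X\times Y$. So if $Y$ is also Ramsey, then $X\cup Y$ is $k$-Ramsey exactly when $X$ is, by Lemma~\ref{lem:minimal}(b). On the other hand, it is not enough in Theorem~\ref{thm:fold} that $\psi$ be isometric on each piece. Sliding one side of a square along its line gives a parallelogram that is not spherical.
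\end{remark}

\section{Two \texorpdfstring{$k$}{k}-Ramsey sets with no \texorpdfstring{$2$}{2}-Ramsey union}
Fix $k$, and let $\T=\R/\Z$. As in \cite{EGMRSS}, the colouring will depend only on the distance from the origin. We first choose two disjoint subsets of $\T$ that are both hard to avoid.

\begin{lemma}\label{lem:open}
There are disjoint open sets $U_0,U_1\subseteq\T$ and a positive integer $M$ with the following property. If $U\in\{U_0,U_1\}$ and $s,\theta\in\T^k$, with $M\theta_i\neq0$ for all $i$, then $s+n\theta\in U^k$ for some integer $n\geq0$.
\end{lemma}

\begin{proof}
Call a closed subgroup of $\T^k$ full if it projects onto every coordinate. There are countably many. We first arrange that every coset of every full subgroup meets both $U_0^k$ and $U_1^k$.

Enumerate the pairs $(H,a)$ with $H$ full and $a\in\{0,1\}$. At stage $l\geq1$ we choose finitely many closed arcs, whose union has measure less than $2^{-l}/k$, and put their interiors into $U_a$. Let $C$ be the union of the earlier arcs, which has measure less than $1/k$. Let $W\subseteq\T$ be open and dense, with measure less than $2^{-l}/k$. For $s\in\T^k$, the set of $h\in H$ with $s+h\in(\T\setminus C)^k$ is open and has positive Haar measure. The set of $h$ with $s+h\in W^k$ is dense, since the projections of $H$ are open maps. So $s+h\in(W\setminus C)^k$ for some $h$. Small closed arcs in $W\setminus C$ about these $k$ points serve for all nearby $s$ as well. By compactness, finitely many arcs serve for all $s$.

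Suppose that no $M=l!$ works. Then, for one of the two sets $U$, there is a sequence of orbits $\{s^{(l)}+n\theta^{(l)}:n\geq0\}$ missing $U^k$, in which the order of every coordinate of $\theta^{(l)}$ is infinite or tends to infinity. Their closures are cosets of closed subgroups and also miss $U^k$. A subsequence converges in the Hausdorff metric to a coset of a full subgroup. This coset misses the open set $U^k$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:sumset}
Let $U\in\{U_0,U_1\}$. There are finite sets $V_1,\ldots,V_m$ of nonnegative integers such that
\begin{itemize}
\item[(a)] in every $k$-colouring of the nonnegative integers, some $V_j$ is monochromatic;
\item[(b)] if $t,\theta_1,\ldots,\theta_m\in\T$ and $\sum_j\theta_j=1/(2M)$, then $t+\theta_1V_1+\cdots+\theta_mV_m$ meets $U$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U$ contain a closed arc of length $\delta>0$. Say that $\theta$ escapes a set $A$ of integers if some translate of $\theta A$ misses $U$. Call a finite set $V$ good if it has two elements whose difference $d\geq2M$ is divisible by $M$, such that every $\theta$ escaping $V$ is at distance less than $\delta/d$ from $\frac1M\Z$.

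Every $k$-colouring has a colour class $A$ that is escaped only by $\theta$ with $M\theta=0$. Otherwise choose $\theta_i$ and $s_i$ for the $i$th class, with $M\theta_i\neq0$. The integer $n$ given by Lemma~\ref{lem:open} could then belong to no class.

The class $A$ is infinite, since a small dilate of a finite set can be translated into the other open set. So $A$ has two elements whose difference $d\geq2M$ is divisible by $M$. Consider the compact set of $(s,\theta)\in\T^2$ with $\theta$ at distance at least $\delta/d$ from $\frac1M\Z$. It is covered by the open sets $\{s+\theta v\in U\}$ for $v\in A$. A finite subcover shows that $A$ contains a good set. By compactness of the space of colourings, finitely many good sets $V_1,\ldots,V_m$ satisfy (a). Let $d_j$ be the difference belonging to $V_j$.

Suppose that the sumset in (b) misses $U$. Then each $\theta_j$ escapes $V_j$, so $\theta_j\in\frac1M\Z+\eta_j$ for a real $\eta_j$ with $|d_j\eta_j|<\delta$. Since $\sum_j\theta_j=1/(2M)$, we have $\sum_j|\eta_j|\geq1/(2M)$, and so $\sum_j|d_j\eta_j|\geq1$. The sumset contains a translate, modulo $1$, of the set of subset sums of the numbers $d_j\eta_j$. These sums cross an interval of length at least $1$ in steps smaller than $\delta$. Hence the sumset meets $U$, a contradiction.
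\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Fix $U\in\{U_0,U_1\}$. We construct a $k$-Ramsey set $X$ such that every copy of $X$ contains a point $y$ with $\norm y^2/(8M)\in U$ modulo $1$.

Take $V_1,\ldots,V_m$ from Lemma~\ref{lem:sumset}. By compactness there is $\varepsilon>0$ such that every sumset in part (b) has a point at distance at least $\varepsilon$ from $\T\setminus U$. For $a\in V_1\times\cdots\times V_m$, put
$$
p_a=2(a_j-a_1)_{j=1}^m\in\Z^m,\qquad r_a=\tfrac12\bigl(R+4a_1-\norm{p_a}^2\bigr),
$$
where the even integer $R$ is so large that every $r_a$ is a positive integer. Let $r=\max_ar_a$, choose an integer $n>\max(1,r/\varepsilon)$, and define
$$
X=\bigl\{(p_a,w):a\in V_1\times\cdots\times V_m,\ w\in\{0,\pm1\}^{rn},\ \norm w^2=2r_a\bigr\}.
$$
For $x=(p_a,w)\in X$ and $1\leq j\leq m$,
$$
\norm x^2=R+4a_1,\qquad \norm{x+e_j}^2=R+1+4a_j.
$$

To see that $X$ is $k$-Ramsey, it is enough by Proposition~\ref{prop:quadratic} to consider a $k$-colouring that depends only on $q$. The colour of an integer point then depends only on its norm. Give $v\geq0$ the colour of the integer points of squared norm $R+1+4v$. Some $V_j$ is monochromatic, and therefore so is $X+e_j$.

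Now let $\varphi$ be any isometric embedding of $X$. Then $\norm{\varphi(x)}^2-\norm x^2$ is an affine function of $x$. Hence, for $x=(p_a,w)$,
$$
\frac{\norm{\varphi(x)}^2}{8M}=t+\sum_j\theta_ja_j+b\cdot w,\qquad\text{where}\quad\sum_j\theta_j=\frac1{2M},
$$
with real $t,\theta_j$ and a real vector $b$ depending only on $\varphi$. Choose $a$ so that $t+\sum_j\theta_ja_j$ is at distance at least $\varepsilon$ from $\T\setminus U$. Split the coordinates of $b$ into $r$ blocks of size $n$. In each block, two entries are within $1/n$ of each other modulo $1$. Let $w$ have entries $1$ and $-1$ at such a pair in each of the first $r_a$ blocks, and $0$ elsewhere. Then $(p_a,w)\in X$, and $b\cdot w$ is within $r/n<\varepsilon$ of an integer. So $y=\varphi(p_a,w)$ is the required point.

Let $X_0$ and $X_1$ be the sets obtained from $U_0$ and $U_1$. Colour $y$ red if $\norm y^2/(8M)\in U_0$ modulo $1$, and blue otherwise. There is no blue copy of $X_0$ and no red copy of $X_1$, so no set containing copies of both is monochromatic.
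\end{proof}

\section{Points inside the affine hull}
We use the following form of the classification \cite[Theorem 1.1 and Proposition 2.1]{OpenAI}. A finite set $X$ with $\aff(X)=\R^d$, $d\geq1$, is Ramsey if and only if there are finitely many rationals $\kappa_i$ and real affine functions $\ell_i(x)=\beta_i+w_i\cdot x$ such that
\begin{equation}\label{eq:criterion}
\sum_i\kappa_i\,\ell_i(x)\otimes\ell_i(x)=0\ \text{ in }\R\otimes_\Q\R\quad(x\in X),
\qquad
\sum_i\kappa_iw_iw_i^{\mathsf T}=I.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:inside}]
Ramsey sets are spherical, so only sufficiency and sharpness need proof.

In (a), Proposition~\ref{prop:point} lets us assume that $z\in\aff(X)=\R^d$. Choose affine functions $\lambda,\mu$ with $\lambda(z)=\mu(z)=1$, at least one of which vanishes at each point of $X$. Take $\kappa_i,\ell_i$ from \eqref{eq:criterion}, and put $r_i=\ell_i(z)$. The equation $\sum_i\kappa_i\ell_i^2=0$ defines the unique sphere in $\R^d$ through $X$. Since $X\cup\{z\}$ is spherical, $\sum_i\kappa_ir_i^2=0$.

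Add to the list the functions $r_i(\lambda+\mu)$ with weights $-\kappa_i/4$, and $r_i(\lambda-\mu)$ with weights $\kappa_i/4$. At a point of $X$ the new tensors cancel in pairs. At $z$ they sum to $-\sum_i\kappa_i\,r_i\otimes r_i$, which cancels the old ones. Their contribution to the second sum in \eqref{eq:criterion} is a multiple of $\sum_i\kappa_ir_i^2=0$. Hence $X\cup\{z\}$ is Ramsey.

For (b), at most three points on a sphere are always affinely independent. Add the points of $Y$ one at a time, applying (a) to $\aff(X)$ and the affine hull of the points already added.

For sharpness in (a), P\'alv\"olgyi \cite[Theorem 1]{Palvolgyi} gives seven points on a circle that do not form a Ramsey set. Take a minimal non-Ramsey subset and remove one point $z$. What remains is Ramsey, and is covered by three lines that miss $z$.

For sharpness in (b), put $u_j=(\cos j,\sin j)$, and let $H$ be the regular hexagon in the unit circle with vertex $u_0$. Let
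$$
X=(H\cup\{\pm u_1\})\times\{0\},\qquad Y=\{\pm u_0,\pm u_2\}\times\{1\}.
$$
The set $X$ lies in an orbit of a finite dihedral group, so it is Ramsey \cite{Kriz}. The union $X\cup Y$ is spherical. Suppose that it satisfies \eqref{eq:criterion}. Following \cite{Palvolgyi}, we use a derivation to reach a contradiction.

Since $\cos1$ is transcendental, there is a derivation $\partial$ of $\R$ with $\partial\cos1=-\sin1$. It vanishes on algebraic numbers, and $\partial u_j=ju_j^\perp$, where $\perp$ denotes a positive quarter turn. Applying $a\otimes b\mapsto\partial a\,\partial b$ to \eqref{eq:criterion} gives
$$
p(x)+(\Omega x+b)\cdot\partial x+\norm{\partial x}^2=0\qquad(x\in X\cup Y),
$$
where $p$ is a polynomial of degree at most two, $b\in\R^3$, and $\Omega=2\sum_i\kappa_iw_i(\partial w_i)^{\mathsf T}$. Here $\Omega+\Omega^{\mathsf T}=2\,\partial I=0$. Averaging over a pair $(\pm u,h)$ with $\partial u=ju^\perp$, we obtain
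$$
p_2(u)+\gamma_h+\omega j+j^2=0
$$
for a fixed binary quadratic form $p_2$ and constants $\gamma_0,\gamma_1,\omega$. The three diameters of $H$ have $j=0$, and force $p_2=-\gamma_0$ on the whole unit circle. The pair $(\pm u_1,0)$ then gives $\omega=-1$. The two pairs in $Y$ give $\gamma_1=\gamma_0$ and $\omega=-2$. Thus $X\cup Y$ is not Ramsey.
\end{proof}

\end{document}
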